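\documentclass[reqno,twoside,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\eps{\varepsilon}

\title{\bf Time regularity for generalized Mehler semigroups\\ by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lunardi's theorem on the functions $f\in C_b(X)$ whose orbit $t\mapsto P_tf$ is H\"older continuous, where $P_t$ is a smoothing generalized Mehler semigroup and $X$ is a Banach space. All the H\"older and Zygmund cases follow from one inequality for the iterated differences of $f$. The proof uses no estimates on the derivatives of $P_tf$, no Schauder theorem and no results of interpolation theory. For symmetric measures it also gives the characterization at the critical exponent, for instance for Ornstein-Uhlenbeck operators with fractional diffusion.
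\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Banach space. We work in $C_b(X)$, the space of bounded continuous real functions on $X$ with the norm $\|\cdot\|_\infty$, and we consider a generalized Mehler semigroup, that is, a semigroup of the form
\begin{equation}
\label{Pt}
P_tf(x)=\int_X f(T_tx+y)\,\mu_t(dy),\quad t\geq 0,\; f\in C_b(X),\; x\in X.
\end{equation}
Here $T_t$ is a strongly continuous semigroup on $X$, and the Borel probability measures $\mu_t$ depend weakly continuously on $t$, with $\mu_0=\delta_0$. The function $(t,x)\mapsto P_tf(x)$ is continuous (\cite[Lemma 2.1]{BRS}), and the generator of $P_t$ is the closed operator $L$ whose resolvent is
\begin{equation}
\label{L}
R(\lambda,L)f(x)=\int_0^\infty e^{-\lambda s}P_sf(x)\,ds,\quad \lambda>0,
\end{equation}
see \cite[\S 2(c)]{LP}. For $\alpha\in(0,1)$ we set
$$[f]_\alpha:=\sup_{t>0}\frac{\|P_tf-f\|_\infty}{t^\alpha},\qquad
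[f]_{Y_\alpha}:=\sup_{t>0}\frac{\|f\circ T_t-f\|_\infty}{t^\alpha},$$
and we call $Y_\alpha$ the space of those $f\in C_b(X)$ for which the norm $\|f\|_\infty+[f]_{Y_\alpha}$ is finite. Since the operators $P_t$ are contractions, $[f]_\alpha$ is the $\alpha$-H\"older seminorm of $t\mapsto P_tf$. It is finite exactly when $f$ lies in the real interpolation space $(C_b(X),D(L))_{\alpha,\infty}$.

Lunardi \cite{L} described this space under the following assumption, which comes from \cite{LR}.

\begin{Hypothesis}
\label{Hyp}
For all $t>0$ and $h\in X$ the measure $\mu_t$ has a Fomin derivative $\beta_{t,h}$ along $T_th$, and for some $C$, $\theta>0$, $\omega\in\R$,
$$\|\beta_{t,h}\|_{L^1(X,\mu_t)}\leq Ce^{\omega t}t^{-\theta}\|h\|,\quad t>0,\; h\in X.$$
\end{Hypothesis}

Write $\Lambda^\rho(X)$ for the H\"older space $C^\rho_b(X)$ if $\rho\notin\N$, and for the Zygmund space $Z^\rho_b(X)$ if $\rho\in\N$. Her main theorem (\cite[Props.~4.3 and 4.4]{L}) has two parts. The first is the continuous embedding
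\begin{equation}
\label{embedding}
(C_b(X),D(L))_{\alpha,\infty}\subset\Lambda^{\alpha/\theta}(X),\quad 0<\alpha<1.
\end{equation}
The second requires also that, for some $\gamma$, $C'>0$,
\begin{equation}
\label{moments}
\int_X\|y\|^\gamma\,\mu_t(dy)\leq C't^{\gamma\theta},\quad 0<t\leq 1.
\end{equation}
It states that if $\alpha\in(0,1)$, $\alpha\leq\gamma\theta$ and $\alpha<\theta$, then
\begin{equation}
\label{main}
(C_b(X),D(L))_{\alpha,\infty}=\Lambda^{\alpha/\theta}(X)\cap Y_\alpha,
\end{equation}
with equivalent norms. The condition $\alpha<\theta$ may be replaced by $\theta<\alpha<2\theta$ when the measures are centered, in the sense that $\mu_t(-B)=\mu_t(B)$ for all Borel sets $B$.

In this paper we prove both parts directly. We also obtain \eqref{main} for centered measures at $\alpha=\theta$, a value excluded in \cite{L}, and we do not need the assumption made there that the $\mu_t$ are Radon.

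Most of the work in \cite{L} goes into \eqref{embedding}. The estimates of \cite{LR} for Gateaux derivatives of $P_tf$ are first upgraded to Fr\'echet derivatives, so that the Schauder theorem of \cite{LR} embeds $D(L)$ in a H\"older or Zygmund space. Then the spaces $(C_b(X),C^\rho_b(X))_{\alpha,\infty}$ are studied, through interpolation inequalities for derivatives and the method of means. The Reiteration Theorem is needed when $1/\theta\in\N$.

We replace all these steps by the inequality
\begin{equation}
\label{idea}
\|\Delta_{h_1}\cdots\Delta_{h_n}f\|_\infty\leq c\,(\|f\|_\infty+[f]_\alpha)\int_0^1 r^{\alpha/\theta-1}\prod_{i=1}^n\min\Big\{1,\frac{\|h_i\|}{r}\Big\}\,dr,
\end{equation}
where $\Delta_hf:=f(\cdot+h)-f$. It follows from the mean value theorem, the identity $\Delta_hP_t=P_t\Delta_{T_th}$ and a telescoping sum. If $\alpha/\theta\leq1$, it contains \eqref{embedding}. If $\alpha/\theta>1$, it reproduces itself for $Df$ with the exponent lowered by one, because the increments $h_i$ are independent of each other.

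Several ingredients have a long history. Telescoping a sequence of approximations is Bernstein's method for inverse theorems (\cite[Ch.~7]{DL}). The closest earlier argument is that of Athreya, Bass and Perkins \cite{ABP}, who used dyadic times and bounds on directional derivatives to prove \eqref{embedding} for a class of Ornstein-Uhlenbeck semigroups with $\alpha<\theta=1/2$. The splitting $P_t=P_{t/2}P_{t/2}$ in Lemma \ref{Le:smoothing} is the usual way to estimate higher derivatives, see e.g. \cite[Cor.~3.3]{ABGP}. Lemma \ref{Le:derivative} is an elementary instance of the description of smoothness by finite differences, for which we refer to \cite{HJ}. Proposition \ref{Pr:orbits} is the classical argument going back to \cite{LiP}, and in Proposition \ref{Pr:main} we compare $P_tf$ with $f\circ T_t$ as in \cite{L}. For nondegenerate Ornstein-Uhlenbeck semigroups in $\R^N$, \eqref{main} is due to Da Prato and Lunardi \cite{DPL}. Related H\"older-Zygmund estimates for Feller semigroups in $\R^N$, with $\alpha=1$, are in \cite{K}.

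Apart from the definition of $L$, Sections \ref{Sect:diff}--\ref{Sect:Mehler} rely on no result from these works.

\section{Differences in spaces of continuous and bounded functions}
\label{Sect:diff}

\subsection{Function spaces}

Let $Y$ be a Banach space. The operators $\Delta_h$ act on $C_b(X;Y)$ and commute with each other. We define $\Lambda^\rho(X;Y)$ as the space of those $F\in C_b(X;Y)$ for which the following norm is finite:
$$\|F\|_{\Lambda^\rho}:=\|F\|_\infty+
\begin{cases}
\sup_{h\neq0}\|h\|^{-\rho}\|\Delta_hF\|_\infty, & 0<\rho<1,\\[1mm]
\sup_{h\neq0}\|h\|^{-1}\|\Delta_h^2F\|_\infty, & \rho=1,\\[1mm]
\|DF\|_{\Lambda^{\rho-1}}, & \rho>1.
\end{cases}$$
In the last case $F$ is required to be Fr\'echet differentiable, with $DF\in\Lambda^{\rho-1}(X;\mathcal L(X,Y))$. For $Y=\R$ we get the spaces $\Lambda^\rho(X)$ of the introduction, with the norms used in \cite{L}.

\subsection{From differences to derivatives}

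\begin{Lemma}
\label{Le:derivative}
Let $F\in C_b(X;Y)$ satisfy
$$\|\Delta_h\Delta_kF\|_\infty\leq\|h\|\,\eps(\|k\|),\quad h,k\in X,$$
where $\eps$ is nondecreasing and $\eps(s)\to0$ as $s\to0$. Then $F$ is Fr\'echet differentiable.
\end{Lemma}

\begin{proof}
Fix $x\in X$ and set $G_m(h):=m\Delta_{h/m}F(x)$ for $m\in\N$. Dividing the segment from $x$ to $x+h$ into $m$ equal parts, we get
\begin{equation}
\label{segment}
\|\Delta_hF(x)-G_m(h)\|=\Big\|\sum_{j=0}^{m-1}\Delta_{h/m}\Delta_{jh/m}F(x)\Big\|\leq\|h\|\,\eps(\|h\|).
\end{equation}
With $h/l$ in place of $h$, this gives $\|G_l(h)-G_{lm}(h)\|\leq\|h\|\,\eps(\|h\|/l)$. Comparing both $G_l(h)$ and $G_m(h)$ with $G_{lm}(h)$, we see that $(G_m(h))$ is a Cauchy sequence. Its limit $G(h)$ is additive in $h$, since
$$\|G_m(h+k)-G_m(h)-G_m(k)\|=m\|\Delta_{h/m}\Delta_{k/m}F(x)\|\leq\|h\|\,\eps(\|k\|/m)\to0.$$
By \eqref{segment}, $\|\Delta_hF(x)-G(h)\|\leq\|h\|\,\eps(\|h\|)$. So $G$ is continuous at $0$, hence linear and bounded, and $G=DF(x)$.
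\end{proof}

\begin{Proposition}
\label{Pr:differences}
Let $\rho>0$, $N\geq0$, and let $F\in C_b(X;Y)$ satisfy
\begin{equation}
\label{diff}
\|\Delta_{h_1}\cdots\Delta_{h_n}F\|_\infty\leq N\int_0^1r^{\rho-1}\prod_{i=1}^n\min\Big\{1,\frac{\|h_i\|}{r}\Big\}\,dr
\end{equation}
for all integers $0\leq n\leq\rho+1$ and all $h_1,\ldots,h_n\in X$ (for $n=0$ this means $\|F\|_\infty\leq N/\rho$). Then $F\in\Lambda^\rho(X;Y)$ and $\|F\|_{\Lambda^\rho}\leq c_\rho N$, where $c_\rho$ depends only on $\rho$.
\end{Proposition}

\begin{proof}
Let $\rho\leq1$. Take $n=1$ if $\rho<1$, and $n=2$ if $\rho=1$. The statement follows from
$$\|\Delta_h^nF\|_\infty\leq N\int_0^\infty r^{\rho-1}\min\Big\{1,\frac{\|h\|}{r}\Big\}^n\,dr=N\Big(\frac1\rho+\frac1{n-\rho}\Big)\|h\|^\rho.$$

Let $\rho>1$. Bounding one of the factors in \eqref{diff} by $\|h\|/r$, we obtain
\begin{equation}
\label{lower}
\|\Delta_h\Delta_{h_1}\cdots\Delta_{h_n}F\|_\infty\leq N\|h\|\int_0^1r^{\rho-2}\prod_{i=1}^n\min\Big\{1,\frac{\|h_i\|}{r}\Big\}\,dr,\quad 0\leq n\leq\rho.
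\end{equation}
For $n=1$ the integral tends to $0$ with $\|h_1\|$, by dominated convergence, so $F$ is Fr\'echet differentiable by Lemma \ref{Le:derivative}. Now replace $h$ by $sh$ in \eqref{lower}, divide by $s$, let $s\to0^+$, and take the supremum over $\|h\|\leq1$. The result is \eqref{diff} for $DF$, with $\rho-1$ in place of $\rho$ and the same $N$. Its cases $n=0,1$ show that $DF\in C_b(X;\mathcal L(X,Y))$. We conclude by induction on $\lceil\rho\rceil$.
\end{proof}

\section{H\"older continuous orbits in $C_b(X)$}

No smoothing is needed in this section. We set $\|b\|_{D(L)}:=\|b\|_\infty+\|Lb\|_\infty$ and
$$K(t,f):=\inf_{b\in D(L)}\big(\|f-b\|_\infty+t\|b\|_{D(L)}\big),\qquad
\|f\|_{\alpha,\infty}:=\sup_{t>0}t^{-\alpha}K(t,f).$$
By definition, $(C_b(X),D(L))_{\alpha,\infty}$ is the space of those $f\in C_b(X)$ for which the norm $\|f\|_{\alpha,\infty}$ is finite.

\begin{Proposition}
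\label{Pr:orbits}
For all $\alpha\in(0,1)$ and $f\in C_b(X)$,
$$\tfrac12\|f\|_{\alpha,\infty}\leq\|f\|_\infty+[f]_\alpha\leq3\|f\|_{\alpha,\infty}.$$
\end{Proposition}

\begin{proof}
Let $t>0$, $\lambda=1/t$ and $b=\lambda R(\lambda,L)f$. Then $tLb=b-f$, and \eqref{L} gives $\|b\|_\infty\leq\|f\|_\infty$ and
$$\|b-f\|_\infty\leq[f]_\alpha\int_0^\infty\lambda e^{-\lambda s}s^\alpha\,ds\leq t^\alpha[f]_\alpha.$$
Hence $K(t,f)\leq2t^\alpha[f]_\alpha+t\|f\|_\infty$. We use this for $t\leq1$, and $K(t,f)\leq\|f\|_\infty$ for $t>1$, to get the first inequality.

Now take any $b\in D(L)$ and set $g=b-Lb$, so that $b=R(1,L)g$. By \eqref{L} and Fubini's theorem,
$$P_tb(x)-b(x)=(e^t-1)\int_t^\infty e^{-s}P_sg(x)\,ds-\int_0^te^{-s}P_sg(x)\,ds.$$
Thus $\|P_tb-b\|_\infty\leq2(1-e^{-t})\|g\|_\infty\leq2t\|b\|_{D(L)}$. Writing $f=(f-b)+b$ and taking the infimum over $b$, we find $\|P_tf-f\|_\infty\leq2K(t,f)$. Since $\|f\|_\infty\leq K(1,f)$, the second inequality follows.
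\end{proof}

\section{Generalized Mehler semigroups}
\label{Sect:Mehler}

From now on Hypothesis \ref{Hyp} is in force. We recall the meaning of the Fomin derivative (\cite[Ch.~3]{B}): for every Borel set $B\subset X$,
\begin{equation}
\label{Fomin}
\frac{d}{ds}\,\mu_t(B+sT_th)\Big|_{s=0}=\int_B\beta_{t,h}\,d\mu_t.
\end{equation}
We fix $M\geq1$ such that $\|T_t\|_{\mathcal L(X)}\leq M$ for $0\leq t\leq1$.

\begin{Lemma}
\label{Le:smoothing}
For every integer $n\geq0$ there is $C_n>0$ such that
$$\|\Delta_{h_1}\cdots\Delta_{h_n}P_tg\|_\infty\leq C_n\|g\|_\infty\prod_{i=1}^n\min\Big\{1,\frac{\|h_i\|}{t^\theta}\Big\},\quad 0<t\leq1,\; g\in C_b(X),\; h_i\in X.$$
\end{Lemma}

\begin{proof}
The case $n=0$ is clear. For $n=1$ we write
$$\Delta_hP_tg(x)=\int_Xg(T_tx+y)\,\nu(dy),\qquad \nu(B):=\mu_t(B-T_th)-\mu_t(B).$$
By \eqref{Fomin}, applied to the translates of $B$, the function $s\mapsto\mu_t(B+sT_th)$ is differentiable on $\R$, with derivative bounded by $\|\beta_{t,h}\|_{L^1(X,\mu_t)}$. The mean value theorem gives $|\nu(B)|\leq Ce^{|\omega|}t^{-\theta}\|h\|$ for every $B$. Also $|\nu(B)|\leq1$, so the total variation of $\nu$ is at most $2\min\{1,Ce^{|\omega|}t^{-\theta}\|h\|\}$, as required.

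For $n\geq2$, put $s=t/2$. By \eqref{Pt} we have $\Delta_hP_s=P_s\Delta_{T_sh}$, and therefore
$$\Delta_{h_1}\cdots\Delta_{h_n}P_t=(\Delta_{h_1}P_s)\,(\Delta_{T_sh_2}\cdots\Delta_{T_sh_n}P_s).$$
The statement follows by induction, with $C_n=(2^\theta M)^nC_1C_{n-1}$.
\end{proof}

\begin{Proposition}
\label{Pr:embedding}
For every $\alpha\in(0,1)$, the space $(C_b(X),D(L))_{\alpha,\infty}$ is continuously embedded in $\Lambda^{\alpha/\theta}(X)$.
\end{Proposition}

\begin{proof}
Let $f\in(C_b(X),D(L))_{\alpha,\infty}$. By Proposition \ref{Pr:orbits}, $H:=\|f\|_\infty+[f]_\alpha\leq3\|f\|_{\alpha,\infty}$. Set $\rho=\alpha/\theta$, $t_j=2^{-j}$, $r_j=t_j^\theta$, and
$$g_0=f,\qquad g_j=f-P_{t_j}f,\quad j\geq1.$$
Then $\|g_j\|_\infty\leq Ht_j^\alpha=Hr_j^\rho$ for $j\geq0$, and $P_{t_j}g_j=P_{t_j}f-P_{t_{j-1}}f$ for $j\geq1$. Since $P_{t_j}f\to f$ uniformly, we have $f=\sum_{j\geq0}P_{t_j}g_j$ in $C_b(X)$. Lemma \ref{Le:smoothing} yields
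\begin{align*}
\|\Delta_{h_1}\cdots\Delta_{h_n}f\|_\infty
&\leq C_nH\sum_{j=0}^\infty r_j^\rho\prod_{i=1}^n\min\Big\{1,\frac{\|h_i\|}{r_j}\Big\}\\
&\leq\frac{\rho\,C_nH}{1-2^{-\alpha}}\int_0^1r^{\rho-1}\prod_{i=1}^n\min\Big\{1,\frac{\|h_i\|}{r}\Big\}\,dr.
\end{align*}
In the last step we used that $\rho\int_{r_{j+1}}^{r_j}r^{\rho-1}dr=(1-2^{-\alpha})r_j^\rho$, and that the product is nonincreasing in $r$. This is \eqref{idea}, and Proposition \ref{Pr:differences} completes the proof.
\end{proof}

\begin{Proposition}
\label{Pr:main}
Assume also \eqref{moments}, and let $\alpha\in(0,1)$, $\alpha\leq\gamma\theta$. Suppose either that $\alpha<\theta$, or that $\alpha<2\theta$ and all the measures $\mu_t$ are centered. Then
$$(C_b(X),D(L))_{\alpha,\infty}=\Lambda^{\alpha/\theta}(X)\cap Y_\alpha,$$
with equivalent norms.
\end{Proposition}

\begin{proof}
Let $\rho=\alpha/\theta$ and $f\in\Lambda^\rho(X)$. For $z=T_tx$ we have
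$$P_tf(x)-f(z)=\int_X\Delta_yf(z)\,\mu_t(dy).$$
If $\rho<1$, the integrand is bounded in modulus by $\|f\|_{\Lambda^\rho}\|y\|^\rho$. If $1\leq\rho<2$, then $\mu_t$ is centered, so the integrand may be replaced by its even part $\frac12\Delta_y^2f(z-y)$. This satisfies the same bound: by definition if $\rho=1$, and because $\Delta_y^2f(w)=\int_0^1(\Delta_yDf)(w+sy)\,y\,ds$ if $\rho>1$.

Since $\rho\leq\gamma$, Jensen's inequality and \eqref{moments} give
$$\|P_tf-f\circ T_t\|_\infty\leq\|f\|_{\Lambda^\rho}\int_X\|y\|^\rho\,\mu_t(dy)\leq c\,\|f\|_{\Lambda^\rho}\,t^\alpha,\quad 0<t\leq1,$$
with $c=\max\{2,(C')^{\rho/\gamma}\}$. For $t>1$ the left-hand side is at most $2\|f\|_\infty\leq c\|f\|_{\Lambda^\rho}t^\alpha$. Hence, for every $f\in\Lambda^\rho(X)$,
$$[f]_\alpha\leq[f]_{Y_\alpha}+c\|f\|_{\Lambda^\rho},\qquad [f]_{Y_\alpha}\leq[f]_\alpha+c\|f\|_{\Lambda^\rho}.$$
By Proposition \ref{Pr:orbits}, the first inequality gives the continuous embedding $\supset$. By Propositions \ref{Pr:orbits} and \ref{Pr:embedding}, the second gives the continuous embedding $\subset$.
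\end{proof}

\section{Examples}

\subsection{Ornstein-Uhlenbeck operators}

Let $X$ be separable, and let each $\mu_t$ be a centered Gaussian measure, with Cameron-Martin space $H_t$. Hypothesis \ref{Hyp} holds if $T_t(X)\subset H_t$ and $\|T_th\|_{H_t}\leq Ce^{\omega t}t^{-\theta}\|h\|$ (\cite[\S 5.1]{LR}), and then Proposition \ref{Pr:embedding} applies. For a nondegenerate Ornstein-Uhlenbeck operator in $\R^N$ we may take $\theta=1/2$, and \eqref{moments} holds with $\gamma=2$. So Proposition \ref{Pr:main} recovers the characterization of \cite{DPL} for all $\alpha\in(0,1)$, the Zygmund case $\alpha=1/2$ included.

\subsection{Ornstein-Uhlenbeck operators with fractional diffusion}

Let $X=\R^N$ and $s\in(0,1)$, and let $A$, $Q$ be matrices with $Q=Q^*>0$. We take $T_t=e^{tA}$, and the centered measures $\mu_t$ with Fourier transforms
$$\widehat\mu_t(\xi)=\exp\Big(-\frac12\int_0^t\|Q^{1/2}e^{\sigma A^*}\xi\|^{2s}\,d\sigma\Big).$$
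They define a generalized Mehler semigroup satisfying Hypothesis \ref{Hyp} with $\theta=1/(2s)$, by \cite[Sect.~4.2]{LR}. The next statement is in \cite[Sect.~5.2]{L} for $\alpha\neq1/(2s)$.

\begin{Proposition}
For every $\alpha\in(0,1)$ we have $(C_b(\R^N),D(L))_{\alpha,\infty}=\Lambda^{2s\alpha}(\R^N)\cap Y_\alpha$. In particular, if $s>1/2$,
$$(C_b(\R^N),D(L))_{1/(2s),\infty}=Z^1_b(\R^N)\cap Y_{1/(2s)}.$$
\end{Proposition}

\begin{proof}
Under $\mu_t$, the $i$-th coordinate has characteristic function $\exp(-a_i(t)|\tau|^{2s})$, where $a_i(t)\leq ct$ for $t\leq1$. Its law is therefore that of $a_i(t)^{1/(2s)}S$, with $S$ a standard symmetric $2s$-stable variable. Since $S$ has finite moments of all orders in $(0,2s)$ (\cite[Ex.~25.10]{S}), \eqref{moments} holds with $\gamma=2s\alpha$. Then $\alpha=\gamma\theta<2\theta$, and Proposition \ref{Pr:main} applies.
\end{proof}

\end{document}
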